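\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[On quasinilpotent operators and Liouville's theorem]{On quasinilpotent operators, rank-one perturbations and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Tcaciuc's theorem that a quasinilpotent operator $T$ has a non-trivial invariant subspace exactly when $T+F$ and $T+\alpha F$ are quasinilpotent for some rank-one $F$ and some $\alpha\neq 0,1$. In place of Picard's theorem we use repeated square roots and Liouville's theorem. The same idea proves his theorem on invariant half-spaces, with one exceptional scalar instead of two.
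\end{abstract}

\maketitle

\section{Introduction}

The \emph{Invariant Subspace Problem} asks which bounded operators on a complex Banach space leave a non-trivial closed subspace invariant. In infinite dimensions, compact operators do \cite{AS54}, and so do operators commuting with a non-zero compact operator \cite{L73}. The first operators that do not were found by Enflo \cite{E87} and Read \cite{R84}, and Read \cite{R97} later found a \emph{quasinilpotent} one, that is, one with spectrum $\{0\}$. Quasinilpotent examples on Hilbert space have recently been announced; see \cite{Q26} and its references.

Tcaciuc \cite[Theorem 2.3]{T19} characterized the quasinilpotent operators that have invariant subspaces by means of their rank-one perturbations. His proof rests on the stability of the essential spectrum and on Picard's great theorem. Bra\v{c}i\v{c}, Drnov\v{s}ek, Kandi\'{c}, M\"{u}ller and Peperko \cite{BDKMP26} showed that a factorization makes the essential spectrum unnecessary. They also observed that the open mapping theorem suffices when $T+\alpha F$ is quasinilpotent for an unbounded set of scalars $\alpha$. The full theorem allows only two scalars. The shortest route to it that we know from earlier work combines their factorization with Picard's little theorem, which then carries all the difficulty. The usual proofs of Picard's theorem go through the modular function, Bloch's theorem \cite{Re98}, negatively curved metrics \cite{A38}, a selection of discs on which Harnack's inequality is effective \cite{Le94}, or rescaling and normal families \cite{Z98,TJ26}.

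In Section \ref{mainsection} we prove Tcaciuc's theorem without any of these tools. Beyond the Neumann series and the Hahn--Banach theorem, we need only analytic square roots, dominated convergence and Liouville's theorem. The whole difficulty is dealt with in Lemma \ref{roots}, by one algebraic identity and the triangle inequality. An argument that quotes Picard's theorem is of course shorter on the page, and the simplification we claim concerns the complete proof. This is the relevant comparison: the example ending Section \ref{mainsection} shows that any proof which, like Tcaciuc's, works with the given $F$ also proves Picard's little theorem. The substitution that we iterate is Landen's classical transformation (see Remark \ref{landen}). We do not know a source that uses it in this way, but given the age of the subject we claim no priority for the function theory.

A \emph{half-space} is a closed subspace whose dimension and codimension are both infinite. Invariant half-spaces of finite-rank perturbations were studied in \cite{APTT09,PT13}, and the second theorem of \cite{T19} finds them for $T+\alpha F$ with at most two exceptional $\alpha\neq0$. In Section \ref{perturb}, which is not needed for the main theorem, we derive this from Lemma \ref{roots} as well, with at most one exception and without basic sequences.

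\section{Invariant subspaces for quasinilpotent operators}\label{mainsection}

Throughout, $X$ is a non-zero complex Banach space, not necessarily separable, and $\B(X)$ is the algebra of bounded operators on $X$. We write $[x_n]$ for the closed span of a sequence, $a^+=\max(a,0)$, and $\log^+a=(\log a)^+$. Every rank-one operator has the form $F=e^*\otimes f\colon x\mapsto e^*(x)f$, with non-zero $e^*\in X^*$ and $f\in X$.

An operator $T\in\B(X)$ is quasinilpotent precisely when $I-zT$ is invertible for all $z\in\C$. For such $T$, the Neumann series shows that
\begin{equation}\label{defg}
g(z):=z\,e^*\bigl((I-zT)^{-1}f\bigr)=\sum_{n=0}^{\infty}e^*(T^nf)\,z^{n+1}
\end{equation}
is an entire function with $g(0)=0$. The first lemma is known; see \cite[Lemma 2.1]{T19} and \cite[Lemma 3.2]{BDKMP26}. We include the proof, following the latter.

\begin{lemma}\label{omit}
Let $T$ be quasinilpotent, $F=e^*\otimes f$, and $\beta\in\C$. Then $T+\beta F$ is quasinilpotent if and only if $\beta g$ omits the value $1$.
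\end{lemma}

\begin{proof}
Fix $z\in\C$, and put $y=\beta z(I-zT)^{-1}f$, $K=e^*\otimes y$ and $c=e^*(y)=\beta g(z)$. Then
\[
I-z(T+\beta F)=(I-zT)(I-K),\qquad K^2=cK .
\]
If $c\neq1$, then $I-K$ has the inverse $I+(1-c)^{-1}K$. If $c=1$, then $I-K$ annihilates $y\neq0$. So $I-z(T+\beta F)$ is invertible if and only if $\beta g(z)\neq 1$.
\end{proof}

The next lemma attaches a non-negative harmonic function to any analytic function with two omitted values.

\begin{lemma}\label{roots}
Let $\Omega$ be the plane or an open disc, let $G$ be an analytic function on $\Omega$ omitting $0$ and $1$, and let $w\in\Omega$. There is a harmonic function $u$ on $\Omega$ such that
\[
0\le u\le\log^+\abs{G}+\log81\qquad\text{and}\qquad u(w)\ge\log\abs{G(w)}.
\]
\end{lemma}

\begin{proof}
Choose analytic functions $s,t$ with $s^2=G$ and $t^2=G-1$. Put $h=s+t$, so that $h^{-1}=s-t$. Changing the sign of $t$ if necessary, we may assume $\abs{h(w)}\ge1$. The function
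\[
G_1:=h^4
\]
again omits $0$ and $1$, because $h^2-h^{-2}=4st$ has no zeros. Let $m=\max(\abs{h},\abs{h}^{-1})\geq1$. From $2s=h+h^{-1}$ we get $m-1\le2\abs{s}\le2m$, hence $\max(1,\abs{s})\le m\le3\max(1,\abs{s})$. Squaring and taking logarithms gives
\[
\log^+\abs{G}\le\tfrac12\bigl|\log\abs{G_1}\bigr|\le\log^+\abs{G}+\log9 .
\]

Repeat the construction to obtain $G_0=G,G_1,G_2,\dots$, and consider the harmonic functions $u_n=2^{-n}\log\abs{G_n}$. For all $n\ge0$ we have $u_{n+1}(w)\ge0$ and
\begin{equation}\label{key}
u_n^+\le\abs{u_{n+1}}\le u_n^++2^{-n}\log9 .
\end{equation}
Since $u_{n+1}^+\le\abs{u_{n+1}}$, the non-negative functions $u_n^++2^{1-n}\log9$ decrease with $n$. So $u_n^+$ converges pointwise to a function $u$ with $0\le u\le u_0^++\log81$. By \eqref{key}, $\abs{u_n}\to u$ too, and therefore
\[
u_n=2u_n^+-\abs{u_n}\longrightarrow u .
\]
Moreover $\abs{u_n}\le u_0^++\log81$ for $n\ge1$, so dominated convergence in the Poisson formula shows that $u$ is harmonic. Finally, \eqref{key} gives $u_n(w)\le\abs{u_{n+1}(w)}=u_{n+1}(w)$ for all $n$, whence $u(w)\ge u_0(w)$.
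\end{proof}

Tcaciuc's theorem now follows.

\begin{theorem}\label{main}
For a quasinilpotent operator $T\in\B(X)$, the conditions below are equivalent.
\begin{enumerate}
\item $T$ has a non-trivial closed invariant subspace.
\item For some rank-one $F$, all the operators $T+\alpha F$, $\alpha\in\C$, are quasinilpotent.
\item For some rank-one $F$ and some $\alpha\in\C\setminus\{0,1\}$, both $T+F$ and $T+\alpha F$ are quasinilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take a non-zero $f$ in the invariant subspace and a non-zero $e^*$ annihilating that subspace. Then $g=0$ by \eqref{defg}, and Lemma \ref{omit} applies for every $\beta$.

(ii)$\Rightarrow$(iii) Take $\alpha=2$.

(iii)$\Rightarrow$(i) Write $F=e^*\otimes f$. By Lemma \ref{omit}, $g$ omits $1$ and $\alpha^{-1}$, so the entire function $G=(g-1)/(\alpha^{-1}-1)$ omits $0$ and $1$. Given $w\in\C$, take $u$ from Lemma \ref{roots}. A non-negative harmonic function on the plane is constant: apply Liouville's theorem to $e^{-\varphi}$, where $\varphi$ is entire with real part $u$. Hence
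\[
\log\abs{G(w)}\le u(w)=u(0)\le\log^+\abs{G(0)}+\log81 .
\]
The right-hand side does not depend on $w$, so $G$ is constant by Liouville's theorem. Thus $g\equiv g(0)=0$, which means that $e^*(T^nf)=0$ for all $n\ge0$. The invariant subspace $[T^nf]_{n\ge0}$ contains $f\neq0$ and lies in $\ker e^*\neq X$.
\end{proof}

\begin{remark}\label{landen}
The following explains where Lemma \ref{roots} comes from; it is not used in any proof. If $G=1/\lambda(\tau)$, where $\lambda$ is the modular function, then the step $G\mapsto G_1$, with the appropriate sign, is Landen's transformation $\tau\mapsto2\tau$, familiar from Gauss's arithmetic-geometric mean \cite{BB87}. In that case $u=\pi\operatorname{Im}\tau$. So the iteration builds the harmonic function behind Picard's original proof, without constructing or inverting $\lambda$. Rescaling logarithms by $2^{-n}$ is the standard device for Green functions in polynomial dynamics. Square roots of this shape also appear in Landau's proof by way of Bloch's theorem, and positive harmonic functions are the main tool in Lewis's proof \cite{Le94}.
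\end{remark}

Our proof, like Tcaciuc's, shows that $g=0$ for the very operator $F$ given in (iii). This statement contains Picard's little theorem, because every non-zero entire function vanishing at $0$ has the form \eqref{defg}.

\begin{example}
Let $\sum_{n\ge0}c_nz^{n+1}$ be entire and non-zero. The numbers $\delta_n=\frac1n+2\sup_{k\ge n}\abs{c_k}^{1/k}$, $n\geq1$, decrease to $0$. On a Hilbert space with orthonormal basis $(v_n)_{n\ge0}$, define $Tv_{n-1}=\delta_nv_n$. Since $\norm{T^n}=\delta_1\cdots\delta_n$, the operator $T$ is quasinilpotent. Put $f=v_0$, $e^*(v_0)=c_0$, and $e^*(v_n)=c_n/(\delta_1\cdots\delta_n)$ for $n\geq 1$. These last numbers have modulus at most $2^{-n}$, so $e^*$ is bounded, and $e^*(T^nf)=c_n$ for all $n$.
\end{example}

\section{Invariant half-spaces for rank-one perturbations}\label{perturb}

On a disc, Lemma \ref{roots} and Harnack's inequality give an estimate of Schottky type. From it we obtain, by the classical argument, the form of Picard's theorem needed in this section.

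\begin{lemma}\label{finite}
An entire function that takes each of two distinct values only finitely often is a polynomial.
\end{lemma}

\begin{proof}
We may assume that the function $G$ omits $0$ and $1$ outside some disc. If $G$ is not a polynomial, the Casorati--Weierstrass theorem gives points $z_k\to\infty$ with $\abs{G(z_k)}\le1$. For large $k$, the function $\zeta\mapsto G(z_ke^{\zeta})$ omits $0$ and $1$ on the disc $\abs{\zeta}<2\pi$. Apply Lemma \ref{roots} to it with $w=i\theta$, where $-\pi\le\theta\le\pi$. By Harnack's inequality,
\[
\log\abs{G(z_ke^{i\theta})}\le u(i\theta)\le3u(0)\le3\log81 .
\]
So $\abs{G}\le81^3$ on the circles $\abs{z}=\abs{z_k}$. By the maximum principle and Liouville's theorem $G$ is constant, a contradiction.
\end{proof}

To produce half-spaces we use eigenvectors of both an operator and its adjoint, an idea found in \cite{PT13}.

\begin{theorem}\label{main2}
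Let $T\in\B(X)$ be quasinilpotent, suppose that neither $T$ nor $T^*$ has an eigenvalue, and let $F$ have rank one. There is at most one $\alpha\neq0$ for which $T+\alpha F$ has no invariant half-space.
\end{theorem}

\begin{proof}
Write $F=e^*\otimes f$. Suppose first that $g$ is a polynomial. For large $k$, the $T$-invariant subspace $Y=[T^nf]_{n\ge k}$ lies in $\ker e^*$, so it is invariant for every $T+\alpha F$. It is non-zero because $T$ is injective. As $T|_Y$ and $T^*|_{Y^\perp}$ have no eigenvalues, the non-zero spaces $Y$ and $Y^\perp$ are infinite dimensional. Thus $Y$ is a half-space.

Now suppose that $g$ is not a polynomial. By Lemma \ref{finite}, for every $\alpha\neq0$ but at most one, the equation $\alpha g(z)=1$ has infinitely many distinct solutions $z_1,z_2,\dots$, all non-zero. Fix such an $\alpha$ and put
\[
S=T+\alpha F,\qquad x_n=(I-z_nT)^{-1}f,\qquad x_n^*=(I-z_nT^*)^{-1}e^* .
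\]
These vectors and functionals are non-zero, and
\begin{align*}
(I-z_nS)x_n&=(1-\alpha g(z_n))f=0,\\
(I-z_nS^*)x_n^*&=(1-\alpha g(z_n))e^*=0 .
\end{align*}
So they are eigenvectors of $S$ and $S^*$ for the distinct eigenvalues $1/z_n$. Consequently each of the two sequences is linearly independent, and $x_m^*(x_n)=0$ for $m\neq n$. The $S$-invariant subspace $[x_{2n}]$ is therefore infinite dimensional, and it has infinite codimension because every $x_{2n+1}^*$ annihilates it.
\end{proof}

\section{Open questions}

The weighted shifts in our example have many invariant subspaces. So the example does not exclude a proof of Theorem \ref{main} that finds a subspace without showing $g=0$. We do not know the answer to the following.

\medskip
\noindent{\bf Question 1:} Does every non-polynomial entire function vanishing at $0$ have the form \eqref{defg} for some quasinilpotent operator without non-trivial closed invariant subspaces?
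\medskip

If so, the bare statement of Theorem \ref{main} already implies Picard's little theorem. The function $1-e^z$ would then also give a negative answer to \cite[Question 2]{T19}, which asks whether a single quasinilpotent rank-one perturbation forces an invariant subspace.

\medskip
\noindent{\bf Question 2:} Can the exceptional scalar allowed in Theorem \ref{main2} occur?

\end{document}
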